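\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the explicit formula for a singular series average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular series, Riesz mean, explicit formula, Riemann zeta-function}
\subjclass[2020]{11N37, 11M26}

\begin{abstract}
We give a short proof of the unconditional formula of Goldston and Suriajaya that relates Riesz means of the prime pair singular series to the zeros of the Riemann zeta-function. The original proof depends on a lower bound for the zeta-function that comes from zero-density theory. We show that a much weaker bound is enough, and we obtain it by averaging Hadamard's product against a Poisson kernel. Nothing deeper than the classical zero-free region is used.
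\end{abstract}

\maketitle

\section{Introduction}

The singular series of the Goldbach and prime pair problems is given, for positive integers $k$, by
\[
\mathfrak{S}(k)=\begin{cases}
\displaystyle 2C_2\prod_{\substack{p\mid k\\ p>2}}\frac{p-1}{p-2} & \text{for even } k,\\
0 & \text{for odd } k,
\end{cases}
\qquad\text{where}\quad C_2=\prod_{p>2}\left(1-\frac1{(p-1)^2}\right).
\]
For an integer $m\ge1$, its Riesz mean $S_m(x)$ and the error term $E_m(x)$ are defined by
\begin{equation}\label{Edef}
S_m(x):=\sum_{k\le x}(x-k)^m\mathfrak{S}(k)
=\frac{x^{m+1}}{m+1}-\frac{x^m}{2}\left(\log x-H_m+\gamma_0+\log2\pi\right)+E_m(x).
\end{equation}
Here $H_m=\sum_{j\le m}1/j$, and $\gamma_0$ is Euler's constant. Vaughan \cite{Vaughan} showed that $E_1(x)=o(x^{1/2})$, and that $E_1(x)\ll x^{5/12+\epsilon}$ on the Riemann Hypothesis. Goldston and Suriajaya proved in \cite{GS1} that $E_1(x)=\Omega_\pm(x^{1/4})$. The main result of their sequel \cite{GS2} expresses $E_m(x)$, for $m\ge2$, as a sum over the complex zeros $\rho=\beta+i\gamma$ of $\zeta(s)$. Our purpose is to give a simpler proof of that result.

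To state it, write $s=\sigma+it$, and for $\sigma>-1$ put
\[
\mathcal{G}(s)=\prod_{p>2}\left(1+\frac{2}{(p-2)(p^{s+1}+1)}\right)
\]
and
\begin{equation}\label{calF}
\mathcal{F}(s)=\frac{4C_2\,\mathcal{G}(s)}{2^{s+1}+1}\cdot\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}\cdot\frac{m!\,x^{s+m}}{s(s+1)\cdots(s+m)}.
\end{equation}
The coefficient $a(\rho)$ of \cite{GS2} is determined by
\begin{equation}\label{arho}
\Res_{s=\frac\rho2-1}\mathcal{F}(s)=a(\rho)\,x^{\frac\rho2+m-1}.
\end{equation}
At a multiple zero it is a polynomial in $\log x$, and at a simple zero it is the constant
\[
a(\rho)=\frac{2C_2\,m!\,\zeta(\frac\rho2-1)\zeta(\frac\rho2)\mathcal{G}(\frac\rho2-1)}{(2^{\rho/2}+1)\zeta'(\rho)(\frac\rho2-1)\frac\rho2\cdots(\frac\rho2+m-1)}.
\]

\begin{theorem}\label{main}
For every sufficiently large $T$ there is a number $U\in[T,2T]$, depending only on $T$, with the following property. If the integer $m\ge2$ and $\epsilon>0$ are fixed, then uniformly for $1\le x\le T^{1/3}$,
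\begin{equation}\label{explicit}
E_m(x)=x^{m-1}\sum_{|\gamma|\le U}a(\rho)x^{\frac\rho2}+O(x^{m-1}T^\epsilon),
\end{equation}
where the sum is over distinct zeros.
\end{theorem}

Taking $T=x^5$ and replacing $\epsilon$ by $\epsilon/5$, we get $x^5\le U\le2x^5$ and the error term $O(x^{m-1+\epsilon})$. This is Theorem~1 of \cite{GS2}.

As in \cite{GS2}, we integrate $\mathcal{F}(s)$ around a rectangle whose left side is close to the line $\sigma=-1$. The main difficulty lies on the horizontal sides, which must pass between the zeros of $\zeta(2s+2)$. Goldston and Suriajaya deal with it by quoting the theorem of Ramachandra and Sankaranarayanan \cite{RS} that
\begin{equation}\label{RSbound}
\min_{T\le t\le T+T^{1/3}}\ \max_{\frac12\le\sigma\le2}|\zeta(\sigma+it)|^{-1}\le\exp\left(C(\log\log T)^2\right).
\end{equation}
Bounds of this strength are proved by combining zero-density estimates near the critical line with high moments of $\log\zeta(s)$; see Inoue \cite[Section 2]{Inoue}, where the argument is carried out for Dirichlet $L$-functions. We observe that $|\zeta(\sigma+iU)|^{-1}\ll T^{\sigma/2}$ is already sufficient, even for $m=2$, and we prove this directly in Lemma~\ref{height}. The proof does not require any count of zeros.

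The first step in that lemma, replacing $|s-\rho|$ by $|t-\gamma|$ and averaging over $t$, is borrowed from the proof of Valiron's bound $|\zeta(s)|^{-1}\le t^{K}$ at suitable heights \cite[Theorem 9.7]{Titchmarsh}. The exponent $K$ there is unspecified, so that bound is of use here only for large $m$. When the average is taken against a Poisson kernel it can be evaluated exactly, and this produces the exponent we need.

The rest of the argument also becomes shorter. One estimate for $\mathcal{F}(s)$ covers the top, bottom and left sides of the rectangle, and the convexity bound is not needed. The growth of $\mathcal{G}(s)$ near $\sigma=-1$ is handled by the convergence of $\sum_p1/(p\log p)$ alone. The main terms in \eqref{Edef} can be read off from the Euler product $A(s)$ in Lemma~\ref{factor}. This product is the arithmetic factor in the pair correlation formula of Bogomolny and Keating \cite{BK}; for its relation to the singular series see \cite[Section 4]{KS} and \cite[Lemma 5.1]{Lee}. We make no use of the zero-free half-plane recently announced in \cite{OpenAI}.

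\section{The Generating Function and the Main Terms}

Let $F(s)=\sum_{k\ge1}\mathfrak{S}(k)k^{-s}$. We need two factorizations of this series. The first is due to Vaughan \cite{Vaughan}, see also \cite{GS1}.

\begin{lemma}\label{factor}
For $\sigma>1$ the series $F(s)$ converges absolutely, and
\[
F(s)=\frac{4C_2\,\mathcal{G}(s)}{2^{s+1}+1}\cdot\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}=\zeta(s)\zeta(s+1)A(s),
\qquad\text{where}\quad A(s)=\prod_p\left(1-\frac{(1-p^{-s})^2}{(p-1)^2}\right).
\]
The products $\mathcal{G}(s)$ and $A(s)$ are analytic for $\sigma>-1$ and $\sigma>-\frac12$, respectively.
\end{lemma}

\begin{proof}
We have $\mathfrak{S}(2n)=2C_2\sum_{d}\prod_{p\mid d}(p-2)^{-1}$, where $d$ runs over the odd squarefree divisors of $n$. Hence, with absolute convergence for $\sigma>1$,
\[
\frac{F(s)}{\zeta(s)}=2^{1-s}C_2\prod_{p>2}\left(1+\frac1{(p-2)p^s}\right)=\prod_p\frac{p(p-2)+p^{1-s}}{(p-1)^2}.
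\]
Since $\prod_p(1+p^{-s-1})=\zeta(s+1)/\zeta(2s+2)$, the two factorizations follow from the identities
\begin{align*}
1+\frac1{(p-2)p^s}&=(1+p^{-s-1})\left(1+\frac2{(p-2)(p^{s+1}+1)}\right),\\
(1-p^{-s-1})\left(p(p-2)+p^{1-s}\right)&=(p-1)^2-(1-p^{-s})^2.
\end{align*}
The factors of $\mathcal{G}(s)$ are $1+O(p^{-2-\sigma})$ and those of $A(s)$ are $1+O(p^{-2}+p^{-2-2\sigma})$, locally uniformly in the stated half-planes. This gives the last assertion.
\end{proof}

For $y>0$, Perron's formula for Riesz means \cite[Theorem B]{Ingham} reads
\[
\frac{m!}{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{y^{s+m}\,ds}{s(s+1)\cdots(s+m)}=\max(y-1,0)^m.
\]
Taking $y=x/k$, multiplying by $k^m\mathfrak{S}(k)$ and summing over $k$, we obtain
\begin{equation}\label{Perron}
S_m(x)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\mathcal{F}(s)\,ds.
\end{equation}
By \eqref{calF}, the only possible poles of $\mathcal{F}(s)$ with $\sigma>-1$ are at $1$, at $0$, and at the points $\rho/2-1$.

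\begin{lemma}\label{residues}
The residues of $\mathcal{F}(s)$ at $s=1$ and $s=0$ are the two main terms in \eqref{Edef}.
\end{lemma}

\begin{proof}
By Lemma~\ref{factor} and analytic continuation, for $\sigma>-\frac12$,
\[
\mathcal{F}(s)=\frac{\zeta(s)\zeta(s+1)A(s)\,x^{s+m}}{s\prod_{j=1}^m(1+s/j)}.
\]
Since $A(1)=\prod_p(1-p^{-2})=1/\zeta(2)$, the residue at $s=1$ is $x^{m+1}/(m+1)$. At $s=0$ every factor of $A(s)$ has value $1$ and derivative $0$, so $A(s)=1+O(|s|^2)$ near that point. With the standard expansions $-2\zeta(s)=1+s\log2\pi+O(|s|^2)$ and $s\zeta(s+1)=1+\gamma_0s+O(|s|^2)$, this gives
\[
\mathcal{F}(s)=-\frac{x^m}{2s^2}\Big(1+(\log2\pi+\gamma_0+\log x-H_m)s+O_{m,x}(|s|^2)\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\tau=|t|+4$. We use three textbook estimates \cite[Corollary 1.17, Theorem 6.7, Corollary 10.5]{MV}, in which $c\in(0,\frac12)$ is an absolute constant:
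\begin{align*}
\zeta(s)&\ll(1+\tau^{1-\sigma})\log\tau &&(\sigma\ge\tfrac12,\ |t|\ge1),\\
1/\zeta(s)&\ll\log\tau &&(\sigma\ge1-c/\log\tau),\\
|\zeta(s)|&\asymp\tau^{\frac12-\sigma}|\zeta(1-s)| &&(|\sigma|\le1,\ |t|\ge1).
\end{align*}
Reflecting the first two by means of the third, we obtain
\begin{align}
\zeta(s)&\ll\tau^{\frac12-\min(\sigma,0)}\log\tau &&(\sigma\ge-1,\ |s-1|\ge\tfrac12),\label{upper}\\
1/\zeta(s)&\ll1 &&(0\le\sigma\le c/\log\tau).\label{left}
\end{align}
For $|t|\le1$ these hold by continuity; the region in \eqref{left} contains no zero because $1-\rho$ is a zero whenever $\rho$ is. The remaining ingredient is the following lemma, whose proof is at the end of the section.

\begin{lemma}\label{height}
For every sufficiently large $T$ there is a $U\in[T,2T]$ such that
\[
|\zeta(\sigma\pm iU)|\gg T^{-\sigma/2}\qquad\text{for all } 0\le\sigma\le2.
\]
The implied constant is absolute.
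\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Implied constants in this proof may depend on $m$ and $\epsilon$. Take $U$ from Lemma~\ref{height}, put $\delta=c/(4\log T)$, and let $\mathcal{C}$ be the path made of three line segments joining, in order,
\[
2-\tfrac12iU,\qquad -1+\delta-\tfrac12iU,\qquad -1+\delta+\tfrac12iU,\qquad 2+\tfrac12iU.
\]
Since $2\delta\le c/\log(U+4)$, it follows from \eqref{left} that every zero with $|\gamma|\le U$ has $\beta>2\delta$. Moreover, on $\mathcal{C}$ we have
\[
1/\zeta(2s+2)\ll\tau^{1+\min(\sigma,0)}.
\]
On the vertical segment this follows from \eqref{left}. On the horizontal segments, where $\tau\asymp T$, it is Lemma~\ref{height} if $\sigma\le0$ and is trivial if $\sigma\ge0$. Multiplying by the bounds \eqref{upper} for $\zeta(s)$ and $\zeta(s+1)$, we find that
\begin{equation}\label{zetas}
\frac{\zeta(s)\zeta(s+1)}{\zeta(2s+2)}\ll\tau^2\log^2T\qquad(s\in\mathcal{C}).
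\end{equation}

Next, on $\mathcal{C}$ we have $|p^{s+1}+1|\ge p^\delta-1\ge\delta\log p$ for every prime $p$. By Chebyshev's estimate $\sum_p1/(p\log p)$ converges, so we may fix $P=P(\epsilon)\ge2$ with $\sum_{p>P}2/((p-2)\log p)\le c\epsilon/4$. Each prime $p\le P$ contributes a factor $O(\log T)$ to $\mathcal{G}(s)/(2^{s+1}+1)$, and therefore
\begin{equation}\label{Gbound}
\frac{\mathcal{G}(s)}{2^{s+1}+1}\ll(\log T)^P\exp\left(\frac{c\epsilon}{4\delta}\right)=T^\epsilon(\log T)^P\qquad(s\in\mathcal{C}).
\end{equation}
Finally $|s(s+1)\cdots(s+m)|\gg\delta\tau^3$ on $\mathcal{C}$, because $m\ge2$. Inserting this with \eqref{zetas} and \eqref{Gbound} into \eqref{calF} gives
\begin{equation}\label{onebound}
\mathcal{F}(s)\ll\frac{x^{m+\sigma}T^{2\epsilon}}{\tau}\qquad(s\in\mathcal{C}).
\end{equation}

We now replace the part $|t|\le U/2$ of the line of integration in \eqref{Perron} by $\mathcal{C}$. On the rest of the line $\mathcal{F}(s)\ll x^{m+2}\tau^{-3}$. The residue theorem, Lemma~\ref{residues} and \eqref{arho} therefore give
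\[
E_m(x)=x^{m-1}\sum_{|\gamma|\le U}a(\rho)x^{\frac\rho2}+\frac1{2\pi i}\int_{\mathcal{C}}\mathcal{F}(s)\,ds+O\left(\frac{x^{m+2}}{T^2}\right).
\]
By \eqref{onebound}, the last two terms together are
\[
\ll x^{m-1}T^{2\epsilon}\left(x^\delta\log T+\frac{x^3}{T}\right)\ll x^{m-1}T^{3\epsilon},
\]
since $x^3\le T$ and $x^\delta\le T^\delta=e^{c/4}$. As $\epsilon$ is arbitrary, \eqref{explicit} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{height}]
Here zeros are counted with multiplicity. Hadamard's product \cite[Chapter 12]{Davenport}, with $\rho$ and $\overline\rho$ taken together, is
\[
\xi(s):=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(0)\prod_\rho\left(1-\frac s\rho\right),
\]
and Stirling's formula gives
\begin{equation}\label{Stirling}
|\xi(\sigma+it)|\asymp t^{(\sigma+3)/2}e^{-\pi t/4}|\zeta(\sigma+it)|\qquad(0\le\sigma\le4,\ t\ge1).
\end{equation}
Define
\[
L(t)=\sum_\rho\log\frac{|2+it-\rho|}{|t-\gamma|},
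\]
a sum of nonnegative terms. Since $|\sigma+it-\rho|\ge|t-\gamma|$, the product shows that
\begin{equation}\label{xilower}
|\xi(\sigma+it)|\ge e^{-L(t)}|\xi(2+it)|\qquad\text{for every real }\sigma.
\end{equation}

We average $L$ against the probability measure $d\nu(u)=2\,du/(\pi(4+u^2))$ on the real line, using Poisson's formula
\begin{equation}\label{Poisson}
\int_{-\infty}^\infty\log|z+iu|\,d\nu(u)=\log|z+2|\qquad(\operatorname{Re}z\ge0).
\end{equation}
(To check this, put $u=2\tan\frac\theta2$. Then $d\nu=d\theta/2\pi$ and $z+iu=((z+2)e^{i\theta}+z-2)/(e^{i\theta}+1)$, while the mean of $\log|ae^{i\theta}+b|$ is $\log\max(|a|,|b|)$.) Let $V=3T/2$. By positivity we may integrate term by term. From \eqref{Poisson}, the inequality $|2+i(V-\gamma)|\ge|2+iV-\rho|$, and \eqref{Stirling}, we get
\[
\int_{-\infty}^\infty L(V+u)\,d\nu(u)=\sum_\rho\log\frac{|4+iV-\rho|}{|2+i(V-\gamma)|}\le\log\left|\frac{\xi(4+iV)}{\xi(2+iV)}\right|=\log T+O(1).
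\]
The interval $|u|\le T/2$ has $\nu$-measure $1-O(1/T)$, and $L\ge0$ everywhere. Hence there is a $U\in[T,2T]$ with $L(U)\le\log T+O(1)$. By \eqref{xilower} we then have $|\xi(\sigma+iU)|\gg T^{-1}|\xi(2+iU)|$, which by \eqref{Stirling} means that, for $0\le\sigma\le2$,
\[
|\zeta(\sigma+iU)|\gg T^{-1}\,T^{1-\sigma/2}\,|\zeta(2+iU)|\gg T^{-\sigma/2}.
\]
The bound at $\sigma-iU$ follows by conjugation.
\end{proof}

\end{document}
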